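# Gaps between shocks are exponential clocks: a short proof of the Kaspar–Rezakhanlou theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaspar and Rezakhanlou proved that a convex scalar conservation law preserves the class of bounded, monotone, pure-jump Markov profiles, and that the jump kernel solves the kinetic equation of Menon and Srinivasan. We give a short proof of their full result, including well-posedness of the kinetic equation. By convexity, every gap between consecutive shocks shrinks, and the rates of shrinking have a bounded sum. By lack of memory, the gaps therefore remain independent exponential variables, while the list of values taken by the solution is a Markov process with a bounded generator. The product rule then identifies its law.

## 1. Introduction

### The theorem

Let $I=[0,P]$, and let $H\in C^1(I)$ be convex with $H'(0)\ge 0$. Fix $c>0$ with $c\ge H'(P)$. Put
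$$
v(p,q)=\frac{H(q)-H(p)}{q-p}\quad(p\ne q),\qquad v(p,p)=H'(p).
$$
Then
$$
0\le v(p,r)\le v(r,q)\le c\qquad\text{whenever } p\le r\le q. \tag{1}
$$

Let $\ell_0$ be a probability measure on $I$. Let $g$ be a kernel on $I$ such that every $g(p,\cdot)$ is a nonnegative measure carried by $[p,P]$, with the same total mass $\lambda<\infty$. An atom at $p$ is allowed.

Given a nondecreasing sequence of *values* $\mathbf p=(p_0,p_1,\dots)$ in $I$ and a sequence of positive *gaps* $\mathbf y=(y_0,y_1,\dots)$ with infinite sum, the *profile* of $(\mathbf p,\mathbf y)$ is the function on $[0,\infty)$ equal to
$$
p_i\ \text{ on }[x_i,x_{i+1}),\qquad x_0=0,\quad x_{i+1}=x_i+y_i .
$$
The *pure-jump Markov process with initial law $\ell_0$ and rate kernel $g$* is the profile obtained when $\mathbf p$ is a Markov chain with initial law $\ell_0$ and transition kernel $g/\lambda$, and the $y_i$ are i.i.d. exponential of rate $\lambda$, independent of $\mathbf p$. If $\lambda=0$, the process is constant.

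Call this process $\xi$, and extend it to $x<0$ by any measurable $I$-valued function. Let $\rho$ be the entropy solution of
$$
\partial_t\rho=\partial_xH(\rho),\qquad \rho(\cdot,0)=\xi .
$$

For a kernel $f$, write $a_f(p)=\int v(p,q)f(p,dq)$. The kinetic and marginal equations, in which the integrals are over $r$, are
$$
\partial_t f(p,dq)=\int\big[v(r,q)-v(p,r)\big]f(p,dr)f(r,dq)+\big[a_f(p)-a_f(q)\big]f(p,dq), \tag{K}
$$
$$
\partial_t \ell(dq)=\int v(r,q)\,\ell(dr)f(r,dq)-a_f(q)\,\ell(dq). \tag{M}
$$
Measures carry the total variation norm. Bounded signed kernels form a Banach space with norm $\|f\|=\sup_p\|f(p,\cdot)\|_{\rm TV}$. A *solution* is a norm-continuous path on $[0,\infty)$ that satisfies the equation integrated in time.

**Theorem 1** (Kaspar–Rezakhanlou [8]).

**(a)** *Equation (K) has a unique solution $(f_t)$ starting from $g$, and (M) then has a unique solution $(\ell_t)$ starting from $\ell_0$. Each $\ell_t$ is a probability measure. Each $f_t(p,\cdot)$ is a nonnegative measure of mass $\lambda$ carried by $[p,P]$. If $g(p,\cdot)$ is carried by $(p,P)$ for every $p<P$, the same is true of $f_t$.*

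**(b)** *For every $t\ge0$, the right-continuous version of $(\rho(x,t))_{x\ge0}$ is the pure-jump Markov process with initial law $\ell_t$ and rate kernel $f_t$.*

For smooth $H$ and $\ell_0=\delta_0$, these are Theorems 1.6 and 1.7 of the arXiv version of [8].

### Previous work

Bertoin [1] proved that Burgers' equation preserves Lévy data with one-sided jumps, following work of Carraro and Duchon [3]. Menon and Srinivasan [11] proved that the Markov property persists for general strictly convex fluxes. They derived the kinetic equation formally and left its proof open.

Kaspar and Rezakhanlou [8] proved Theorem 1. They restrict the shocks to an interval $[0,L]$ and inject new ones at $x=L$ by a random boundary process built from $f$. They then differentiate expected Laplace functionals of this piecewise-deterministic process against a candidate law. This needs a coupling of boundary processes, small-time expansions, estimates near the faces of the configuration simplices, and a truncation of the particle number. Part (a) is proved by convergence of an Euler scheme.

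The later papers [9, 13] allow a drift between jumps, and [13] allows $H$ to depend on $(x,t)$. They treat kernels with densities, and they also analyse the shocks on a bounded interval. Ouaki and Rezakhanlou [12] develop a version in two space dimensions. We know of no proof of Theorem 1 simpler than that of [8].

### What is new

The contribution is the proof, and its new ingredient is Proposition 3. Take *any* nondecreasing sequence of values, with independent exponential gaps of rate $\lambda$. Then:

- At each later time the gaps have the same law and are independent of the values.
- The sequence of values is by itself a Markov jump process in time, whose total jump rate on the whole half-line is at most $\lambda H'(P)$.

This removes the shock positions from the problem. We need no finite interval, boundary process, coupling or small-time error estimate. What remains is one exact identity, equation (9) below.

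Some ingredients are borrowed. The description of the solution by moving fronts is classical [4]. The telescoping of the loss terms in Section 5 appears in [8]. So does the use of an integrating factor to preserve positivity, a device that goes back to Wild [14]. Markovian coalescents have been found inside other deterministic sticky-particle systems by Bertoin [2] and Giraud [6].

## 2. Standard facts and two conventions

Apart from the contraction principle and Gronwall's lemma, we use three textbook facts. For the first two, see [10] and [7, Chapter 2]. For the third, see [5, Section 4.2].

**(F1)** Measurable $I$-valued data have a unique entropy solution. It is $I$-valued and continuous in time with values in $L^1_{\rm loc}$. Since the characteristic velocities lie in $[-c,0]$, its restriction to $[a,b]$ at time $t$ depends only on the data on $[a,b+ct]$.

**(F2)** Suppose an $I$-valued function is piecewise constant, with discontinuities on a locally finite family of segments in the $(x,t)$ plane. Suppose each discontinuity has left value $p$ less than its right value $q$, and has velocity $-v(p,q)$. Then the function is an entropy solution. These are the Rankine–Hugoniot and Oleinik conditions for convex $H$.

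**(F3)** A Markov jump process with bounded total jump rate makes finitely many jumps in bounded time. Its generator $G$ is a bounded operator on bounded measurable functions, and its semigroup is $e^{tG}=\sum_{m\ge 0} t^mG^m/m!$.

By (F1), the data on $x<0$ do not affect the solution on $x>0$. We therefore take $\xi=\xi(0)$ there.

**Unit rate.** If $\lambda=0$, the theorem holds with $f_t=0$ and $\ell_t=\ell_0$; the uniqueness argument below applies for every $\lambda$. If $\lambda>0$, replace $\rho(x,t)$, $f_t$, $\ell_t$ by $\rho(x/\lambda,t/\lambda)$, $f_{t/\lambda}/\lambda$, $\ell_{t/\lambda}$. This preserves all three equations and replaces $g$ by $g/\lambda$. So we assume $\lambda=1$.

**An extra state.** Adjoin a state $*$, regarded as smaller than every point of $I$, and set $v(*,q)=0$. Then (1) also holds for $p=*$. Combine $f$ and $\ell$ into one kernel $k$ from $I\cup\{*\}$ to $I$:
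$$
k(p,\cdot)=f(p,\cdot)\quad(p\in I),\qquad k(*,\cdot)=\ell .
$$
Since $a_k(*)=0$, equation (M) is equation (K) at $p=*$. Together they read $\partial_tk=Q(k)$, where
$$
Q(k)(p,dq)=\int\big[v(r,q)-v(p,r)\big]k(p,dr)k(r,dq)+\big[a_k(p)-a_k(q)\big]k(p,dq). \tag{2}
$$

## 3. The kinetic equation: proof of Theorem 1(a)

The map $Q$ is quadratic. Since $0\le v\le c$,
$$
\|Q(k)-Q(k')\|\le 3c\,(\|k\|+\|k'\|)\,\|k-k'\|. \tag{3}
$$
Thus solutions are $C^1$, and they are unique by Gronwall's lemma. The same argument applies to (K) alone.

Let $\mathcal P$ be the closed convex set of probability kernels $k$ such that each $k(p,\cdot)$ is carried by $\{q\ge p\}$. Take $k\in\mathcal P$. The first term of (2) is nonnegative by (1), and its total mass is
$$
\int a_k(r)\,k(p,dr)-a_k(p).
$$
The second term has the opposite total mass and is at least $-c\,k(p,dq)$. Hence
$$
\Phi(k)=k+Q(k)/c
$$
maps $\mathcal P$ into itself. By (3), it is $7$-Lipschitz there.

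The equation $\partial_tk=c(\Phi(k)-k)$ is equivalent to
$$
k_t=e^{-ct}k_0+\int_0^t c\,e^{-c(t-s)}\,\Phi(k_s)\,ds .
$$
For a continuous path in $\mathcal P$, the right side is an average of elements of $\mathcal P$. It therefore defines a map of $C([0,\infty),\mathcal P)$ into itself. This map contracts the complete metric $\sup_t e^{-13ct}\|k_t-k'_t\|$ by the factor $7c/14c=1/2$. Its fixed point is the required solution.

For the last assertion, use instead the closed convex subset of $\mathcal P$ on which $k(p,\cdot)$ is carried by $(p,P)$ for all $0\le p<P$. By (2), $\Phi$ preserves this subset too. ∎

## 4. The gaps are exponential clocks

Let $S$ be the set of nondecreasing sequences $\mathbf p=(p_i)_{i\ge0}$ in $I$. We always set $p_{-1}=*$. Let $D_i$ delete the entry with index $i$ from a sequence and renumber the later entries.

Move each endpoint $x_i$ of a profile with velocity $-v(p_{i-1},p_i)$. This keeps $x_0$ at $0$. We call the other endpoints *fronts*, even when $p_{i-1}=p_i$. The gap $y_i$ then shrinks at rate
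$$
w_i(\mathbf p)=v(p_i,p_{i+1})-v(p_{i-1},p_i).
$$
By (1),
$$
w_i(\mathbf p)\ge0,\qquad \sum_{i=0}^n w_i(\mathbf p)=v(p_n,p_{n+1})\le c. \tag{4}
$$
When a gap $y_i$ reaches zero, replace $(\mathbf p,\mathbf y)$ by $(D_i\mathbf p,D_i\mathbf y)$ and continue. For $i\ge1$, two fronts have merged. For $i=0$, a front has left the half-line. Call the resulting right-continuous evolution $(\mathbf p(t),\mathbf y(t))$. We will see that it is almost surely well defined.

Let $\gamma$ be the law of an i.i.d. sequence of exponential variables of rate $1$. We write $\gamma(\psi)=\int\psi\,d\gamma$, and similarly for other measures. All test functions are bounded and measurable.

**Lemma 2.** *Let $\mathbf w$ be a fixed nonnegative sequence with sum $W<\infty$, and let $\mathbf y$ have law $\gamma$. Put $\tau_i=y_i/w_i\in(0,\infty]$ and $\tau=\inf_i\tau_i$. Almost surely on $\{\tau<\infty\}$, the infimum is attained at exactly one index $J$. Moreover, for all $t\ge0$ and $i\ge0$,*
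$$
\mathbb E\big[\psi(\mathbf y-t\mathbf w);\ \tau>t\big]=\gamma(\psi)\,e^{-Wt}, \tag{5}
$$
$$
\mathbb E\big[\psi(D_i(\mathbf y-\tau\mathbf w));\ \tau\le t,\ J=i\big]=\gamma(\psi)\int_0^t w_i\,e^{-Ws}\,ds. \tag{6}
$$

*Proof.* For any nonnegative summable sequence $\mathbf b$,
$$
\mathbb E\big[\psi(\mathbf y-\mathbf b);\ y_j>b_j\text{ for all }j\big]=\gamma(\psi)\,e^{-\sum_j b_j}. \tag{7}
$$
If $\psi$ depends on finitely many coordinates, this follows from independence and the lack of memory of the exponential law. Such functions determine a finite measure, so (7) holds for all $\psi$.

Take $\mathbf b=t\mathbf w$. With $\psi=1$, we get $\mathbb P(\tau_j>t\text{ for all }j)=e^{-Wt}$ for every $t$. So $\tau$ is exponential of rate $W$, and this event agrees almost surely with $\{\tau>t\}$. Now (7) gives (5).

Let $B_i$ be the event that $\tau_i\le t$ and $\tau_j>\tau_i$ for all $j\ne i$. It is empty if $w_i=0$. Otherwise, condition on $\tau_i=s$, which has density $w_ie^{-w_is}$, and apply (7) to $D_i\mathbf y$ with $\mathbf b=sD_i\mathbf w$. This gives (6) with $B_i$ as the event.

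The events $B_i$ are disjoint subsets of $\{\tau\le t\}$, and their probabilities sum to $1-e^{-Wt}=\mathbb P(\tau\le t)$. As $t$ is arbitrary, the assertion about $J$ follows. ∎

**Proposition 3.** *Let $\mathbf p(0)$ be any random element of $S$, and let $\mathbf y(0)$ be independent of it with law $\gamma$. Then the evolution is almost surely defined for all time, and:*

1. *$\mathbf p(t)$ is the Markov jump process on $S$ with generator*
$$
G\varphi(\mathbf p)=\sum_{i\ge0}w_i(\mathbf p)\big[\varphi(D_i\mathbf p)-\varphi(\mathbf p)\big],\qquad \|G\varphi\|_\infty\le2c\|\varphi\|_\infty .
$$
2. *For each $t$, the sequence $\mathbf y(t)$ has law $\gamma$ and is independent of $\mathbf p(t)$.*
3. *The profile of $(\mathbf p(t),\mathbf y(t))$ is the restriction to $x\ge0$ of the entropy solution started from the initial profile.*

*Proof.* Set $T_0=0$. Let $T_m$ and $J_m$ be the time and index of the $m$th deletion, with $T_m=\infty$ if there is none. Let $\mathcal F_m$ be generated by $\mathbf p(0),T_1,J_1,\dots,T_m,J_m$. We show by induction that, on $\{T_m<\infty\}$, the conditional law of $\mathbf y(T_m)$ given $\mathcal F_m$ is $\gamma$.

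For $m=0$ this is the hypothesis. Suppose it holds for $m$. The rates $w_i=w_i(\mathbf p(T_m))$ are $\mathcal F_m$-measurable, and their sum $W$ is at most $c$ by (4). If $W=0$, there is no further deletion. Otherwise, apply Lemma 2 conditionally on $\mathcal F_m$. The next deletion is well defined, and
$$
\mathbb P\big(J_{m+1}=i,\ T_{m+1}-T_m\in ds\mid\mathcal F_m\big)=w_i\,e^{-Ws}\,ds. \tag{8}
$$
The product form of (6) shows that $\mathbf y(T_{m+1})$ has conditional law $\gamma$ given $\mathcal F_{m+1}$. This completes the induction.

Formula (8) is the usual construction of the jump process with generator $G$. Its total rate is at most $c$, so $T_m\to\infty$ almost surely. This proves global existence and assertion 1.

On $\{T_m\le t<T_{m+1}\}$ we have $\mathbf p(t)=\mathbf p(T_m)$. Apply (5) conditionally on $\mathcal F_m$, at time $t-T_m$, to get
$$
\mathbb E\big[\varphi(\mathbf p(t))\,\psi(\mathbf y(t));\ T_m\le t<T_{m+1}\big]
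=\gamma(\psi)\,\mathbb E\big[\varphi(\mathbf p(t));\ T_m\le t<T_{m+1}\big].
$$
Summing over $m$ proves assertion 2.

For assertion 3, extend the initial profile by $p_0(0)$ on $x<0$. Let the fronts that cross $0$ go on moving and merging in $x<0$. There are finitely many of them at each time, and none returns. Since $x_i(0)\to\infty$ almost surely and all speeds are at most $c$, every bounded region of space-time meets only finitely many segments of fronts. The resulting function is continuous in time with values in $L^1_{\rm loc}$. Each of its discontinuities is an upward jump with the velocity required by (F2). By (F2) and (F1), it is the entropy solution. ∎

## 5. The values remain a Markov chain: proof of Theorem 1(b)

Let $k_t\in\mathcal P$ be the solution from Section 3. Let $\nu_t$ be the law on $S$ of the Markov chain with initial law $\ell_t$ and transition kernel $f_t$. The initial condition $\xi$ is the profile of a pair with law $\nu_0\otimes\gamma$. By Proposition 3, it remains only to show that $\mathbf p(t)$ has law $\nu_t$.

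Call $\varphi$ *local* if it depends only on $p_0,\dots,p_n$ for some $n$. Deletions with $i>n$ do not change such a function. So by (4),
$$
G\varphi=\sum_{i=0}^n w_i\cdot(\varphi\circ D_i)-v(p_n,p_{n+1})\,\varphi .
$$
In particular, $G\varphi$ is local. We claim that for every local $\varphi$,
$$
\frac{d}{dt}\,\nu_t(\varphi)=\nu_t(G\varphi). \tag{9}
$$

Indeed,
$$
\nu_t(\varphi)=\int\varphi(p_0,\dots,p_n)\prod_{i=0}^n k_t(p_{i-1},dp_i).
$$
This is a bounded multilinear form in $n+1$ kernels, and $t\mapsto k_t$ is $C^1$ in norm. By the product rule, its derivative is the sum over $i$ of the same integral with the factor $k_t(p_{i-1},dp_i)$ replaced by $Q(k_t)(p_{i-1},dp_i)$. Consider the two terms of (2).

The first term inserts a new value $r$ between $p_{i-1}$ and $p_i$, with weight $v(r,p_i)-v(p_{i-1},r)$. Rename $(p_0,\dots,p_{i-1},r,p_i,\dots,p_n)$ as $(p_0,\dots,p_{n+1})$. The weight becomes $w_i$, and $\varphi$ becomes $\varphi\circ D_i$. So this term contributes $\nu_t\big(w_i\cdot(\varphi\circ D_i)\big)$.

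The second term multiplies the integrand by $a_{k_t}(p_{i-1})-a_{k_t}(p_i)$. Summed over $i$, these factors telescope to $-a_{k_t}(p_n)$, because $a_{k_t}(*)=0$. By the definition of $a_{k_t}$, their total contribution is
$$
-\nu_t\big(a_{k_t}(p_n)\,\varphi\big)=-\nu_t\big(v(p_n,p_{n+1})\,\varphi\big).
$$
Adding the contributions proves (9).

Since $G$ preserves local functions, we can iterate (9). The $m$th derivative of $\nu_t(\varphi)$ is $\nu_t(G^m\varphi)$, which is bounded by $(2c)^m\|\varphi\|_\infty$. Taylor's theorem and (F3) give
$$
\nu_t(\varphi)=\sum_{m\ge0}\frac{t^m}{m!}\,\nu_0(G^m\varphi)=\nu_0(e^{tG}\varphi)=\mathbb E\,\varphi(\mathbf p(t)).
$$
Local functions determine a law on $S$. Hence $(\mathbf p(t),\mathbf y(t))$ has law $\nu_t\otimes\gamma$. Its profile, which is $\rho(\cdot,t)$ on $x\ge0$, is therefore the pure-jump Markov process with initial law $\ell_t$ and rate kernel $f_t$. ∎

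## References

1. J. Bertoin, The inviscid Burgers equation with Brownian initial velocity, *Comm. Math. Phys.* 193 (1998), 397–406.
2. J. Bertoin, Clustering statistics for sticky particles with Brownian initial velocity, *J. Math. Pures Appl.* 79 (2000), 173–194.
3. L. Carraro and J. Duchon, Équation de Burgers avec conditions initiales à accroissements indépendants et homogènes, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 15 (1998), 431–458.
4. C. M. Dafermos, Polygonal approximations of solutions of the initial value problem for a conservation law, *J. Math. Anal. Appl.* 38 (1972), 33–41.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. C. Giraud, Gravitational clustering and additive coalescence, *Stochastic Process. Appl.* 115 (2005).
7. H. Holden and N. H. Risebro, *Front Tracking for Hyperbolic Conservation Laws*, 2nd ed., Springer, 2015.
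8. D. C. Kaspar and F. Rezakhanlou, Scalar conservation laws with monotone pure-jump Markov initial conditions, *Probab. Theory Related Fields* 165 (2016), 867–899; arXiv:1502.04795.
9. D. C. Kaspar and F. Rezakhanlou, Kinetic statistics of scalar conservation laws with piecewise-deterministic Markov process data, *Arch. Ration. Mech. Anal.* 237 (2020).
10. S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Math. USSR-Sb.* 10 (1970), 217–243.
11. G. Menon and R. Srinivasan, Kinetic theory and Lax equations for shock clustering and Burgers turbulence, *J. Stat. Phys.* 140 (2010), 1195–1223; arXiv:0909.4036.
12. M. Ouaki and F. Rezakhanlou, Random tessellations and Gibbsian solutions of Hamilton–Jacobi equations, arXiv:2108.09361.
13. F. Rezakhanlou, Kinetic description of scalar conservation laws with Markovian data, arXiv:2309.04096.
14. E. Wild, On Boltzmann's equation in the kinetic theory of gases, *Proc. Cambridge Philos. Soc.* 47 (1951), 602–609.
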